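# The bulk spectrum of Euclidean random matrices at high density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordenave's high-density theorems describe a vanishing fraction of the eigenvalues of a Euclidean random matrix, namely those of the order of the density $\gamma$. We describe the others, for a class of kernels that includes the random geometric graph of every norm on $\mathbb R^d$, $d\ge2$. Whenever $\gamma\to\infty$, the spectrum divided by $\gamma^{(d-1)/(2d)}$ has a limit law. Its tail has exponent $2d/(d+1)$, with constant proportional to the affine surface area of the unit ball. When this area is positive, Bordenave's Fourier description extends down to this scale and no further. For the maximum norm the area vanishes, the correct scale is $(\log\gamma)^{d-1}$, and the limit is a Cauchy law.

## 1. Introduction

Fix $d\ge2$ and a convex body $K=-K\subset\mathbb R^d$. No smoothness is assumed. Let $w\in C^1(\mathbb R^d)$ be real and even, and put $f=w1_K$. Let $X_1,\dots,X_n$ be independent and uniform on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. For $r=r_n>0$ with $rK\subset(-\frac12,\frac12)^d$, let $F$ be the periodization of $f(\cdot/r)$, and set
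$$A=\big(F(X_i-X_j)1_{i\ne j}\big)_{i,j\le n},\qquad \gamma=nr^d .$$
For $w=1$, this is the adjacency matrix of a random geometric graph with mean degree about $\gamma\operatorname{vol}K$. Keeping the diagonal would only shift the spectrum by $f(0)$.

Write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)e(-\xi\cdot x)\,dx$, so that $\hat F(k)=r^d\hat f(rk)$. For a Hermitian matrix $B$, let $\mu_B$ be its empirical spectral distribution and $N_B(t)$ its number of eigenvalues above $t$. The Wasserstein distance is denoted by $W_1$.

### Known results

Bordenave [6] proved three theorems, for more general kernels.

1. For fixed $r$, the eigenvalues of $A/n$ away from $0$ converge to the numbers $\hat F(k)$. This also follows from Koltchinskii and Giné [15].
2. If $nr^d$ tends to a finite limit $\gamma>0$, then $\mu_A$ tends to a law $\nu_\gamma$.
3. As $\gamma\to\infty$, $\gamma^{1-p}\int x^p\,d\nu_\gamma\to\int\hat f^{\,p}$ for integers $p\ge2$.

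Statements 1 and 3 say that the eigenvalues of order $\gamma$ behave like the numbers $n\hat F(k)$. There are only $O(n/\gamma)$ such eigenvalues.

Later work gives error bounds for eigenvalues of kernel matrices [3, 7], analogues of statements 1 and 2 on compact Lie groups [16], and the outlying eigenvalues of dense graphs in the maximum norm [1]. Central limit theorems are known at bounded $\gamma$ [13, 14]. A semicircle law holds when the dimension grows fast enough [8]. In fixed dimension $d\ge2$ with $\gamma\to\infty$, I know of no earlier determination of the limit law of a typical eigenvalue. A conflicting claim in [11] is discussed below.

### New results

Put
$$\alpha=\frac{2d}{d+1},\qquad \beta=\frac{d-1}{2d},\qquad c_d=\frac1{2d\,\pi^{\alpha+1}}\int_0^\pi\sin^\alpha\theta\,d\theta .$$
Let $\kappa$ be the Gauss curvature of $\partial K$ in Alexandrov's sense, set to $0$ where it is undefined. Define
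$$\Omega(f)=\int_{\partial K}|w|^\alpha\kappa^{1/(d+1)}\,d\mathcal H^{d-1}.$$
For $w=1$ this is the affine surface area of $K$. It is positive for $\ell^p$ balls with $1<p<\infty$ and zero for polytopes.

**Theorem 1 (bulk law).** There is a symmetric probability measure $\rho_f$, depending only on $f$, such that whenever $\gamma\to\infty$,
$$\mu_{A/\gamma^\beta}\to\rho_f\ \text{ weakly, almost surely},\qquad \mathbb E\,W_1(\mu_{A/\gamma^\beta},\rho_f)\to0 .$$
Moreover
$$\lim_{t\to\infty}t^\alpha\rho_f((t,\infty))=c_d\,\Omega(f),$$
and $\rho_f=\delta_0$ if and only if $\Omega(f)=0$.

There is no condition on the rate at which $\gamma$ diverges, and fixed $r$ is allowed. Thus both of Bordenave's models have the same high-density bulk. The law $\rho_f$ is a limit of laws with explicit moments; see (3.1) and (4.1). The theorem also gives the graph energy: $(n\gamma^\beta)^{-1}\sum_i|\lambda_i(A)|\to\int|x|\,d\rho_f$ in $L^1$.

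**Theorem 2 (all intermediate scales).** Suppose $t=t_n>0$ and $t/\gamma\to0$. Then
$$\frac{\#\{k\in\mathbb Z^d:\pm n\hat F(k)>t\}}{n(\gamma^\beta/t)^\alpha}\to c_d\,\Omega(f).$$
If also $t/\gamma^\beta\to\infty$, then
$$\frac{N_{\pm A}(t)}{n(\gamma^\beta/t)^\alpha}\to c_d\,\Omega(f)\quad\text{in }L^1 .$$

When $\Omega(f)>0$, the Fourier description therefore extends from $t\asymp\gamma$ to all $\gamma^\beta\ll t\ll\gamma$. This range is optimal: for $t=\varepsilon\gamma^\beta$ with $\varepsilon$ small, the Fourier count exceeds $n$.

**Theorem 3 (maximum norm).** Let $f=1_{[-1,1]^d}$ and $\gamma\to\infty$. If $r\to0$, put $\bar s=2/\pi$. If $r\in(0,\frac12)$ is fixed, put $\bar s=\lim_N N^{-1}\sum_{k=1}^N|\sin2\pi rk|$, which is $2/\pi$ for irrational $r$. In both cases, almost surely,
$$\mu_{A/(\log\gamma)^{d-1}}\to\frac{\varsigma\,dx}{\pi(x^2+\varsigma^2)}\ \text{ weakly},\qquad \varsigma=\frac{\pi}{2(d-1)!}\Big(\frac{2\bar s}{\pi}\Big)^d .$$

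**Corollary 4.**

(a) As $\gamma\to\infty$, the image of Bordenave's law $\nu_\gamma$ under $x\mapsto x/\gamma^\beta$ tends weakly to $\rho_f$.

(b) Let the $X_i$ instead have an arbitrary density $\mathsf p$ on $\mathbb R^d$, and let $A_{ij}=f((X_i-X_j)/r)1_{i\neq j}$, with $r\to0$ and $\gamma\to\infty$. Then $\mu_{A/\gamma^\beta}$ tends weakly, almost surely, to the law of $\mathsf p(X_1)^\beta Z$, where $Z\sim\rho_f$ is independent of $X_1$.

(c) For $f=1_{[-1,1]^d}$ and the scale $(\log\gamma)^{d-1}$, the limit in both (a) and (b) is the Cauchy law of Theorem 3 with $\bar s=2/\pi$.

For other kernels with $\Omega(f)=0$, we show only that the bulk has scale $o(\gamma^\beta)$.

*Remark.* Theorem 1 of [11] asserts that, for large enough mean degree, the unnormalized $\mu_A$ is close in Lévy distance to the spectral distribution of the same graph on a regular grid. This is incompatible with Theorem 3. In the maximum norm the grid eigenvalues satisfy $|\lambda_k+1|\le\prod_i|\sin(\pi k_i/n^{1/d})|^{-1}$, so their distributions are tight. The second term of the probability bound in that theorem does not tend to zero.

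**Method.** The moments of $A/\gamma^\beta$ are dominated by the outliers, so we first approximate the Fourier coefficients in $L^1+L^2$ by a bounded oscillating function (Section 4). For such a function, Menger's theorem shows that the oscillation can be averaged separately on each series class of edges in the moment expansion (Section 3). Section 5 deduces Theorems 1 and 2. Section 6 treats the cube.

## 2. Preliminaries

For Hermitian $n\times n$ matrices and $s>0$, the interlacing, Lidskii and Weyl inequalities give
$$
\begin{aligned}
|N_B(t)-N_{B'}(t)|&\le\operatorname{rank}(B-B'),\\
W_1(\mu_B,\mu_{B'})&\le n^{-1}\|B-B'\|_{\rm tr},\\
N_{B+B'}(t+s)&\le N_B(t)+s^{-2}\|B'\|_{\rm HS}^2 .
\end{aligned}\tag{2.1}
$$
Changing one point changes $A$ by a matrix of rank at most $2$. McDiarmid's inequality therefore gives
$$\mathbb P\big(|N_A(t)-\mathbb EN_A(t)|>\varepsilon n\big)\le2e^{-n\varepsilon^2/2}.$$
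By Borel–Cantelli, under any rescaling, **weak convergence of the mean spectral distribution implies almost sure weak convergence.** The arguments below apply along any sequence of pairs $(n,r)$ satisfying the hypotheses.

### Symbols

For real $a\in\ell^2(\mathbb Z^d)$ define
$$M(a)_{ij}=1_{i\ne j}\,\frac1n\sum_ka_k\,e(k\cdot(X_i-X_j)),$$
with convergence in $L^2$. Thus $A=M(n\hat F)$. Let $u_k=n^{-1/2}(e(k\cdot X_i))_{i\le n}$, a unit vector. For $a\in\ell^1$,
$$M(a)=H(a)-\Big(\frac1n\sum_ka_k\Big)I,\qquad H(a):=\sum_ka_ku_ku_k^* .\tag{2.2}$$
By (2.2) and Parseval's identity,
$$\|M(a)\|_{\rm tr}\le2\sum_k|a_k|,\qquad\mathbb E\|M(a)\|_{\rm HS}^2\le\sum_ka_k^2.\tag{2.3}$$

On $\mathbb R^d$, let $\|g\|_*=\inf\{\|g_1\|_1+\|g_2\|_2:g=g_1+g_2\}$ be the norm of $L^1+L^2$. On $\mathbb Z^d$ with mass $L^{-d}$ at each point, denote the corresponding norms by $\|\cdot\|_{1,L}$, $\|\cdot\|_{2,L}$ and $\|\cdot\|_{*,L}$. Since $\|B\|_{\rm tr}\le\sqrt n\|B\|_{\rm HS}$, we obtain
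$$\mathbb E\,W_1(\mu_{M(a)},\mu_{M(a')})\le2\|a-a'\|_{*,L}\qquad\text{when }L^d=n.\tag{2.4}$$

### Flows

Let $P$ be a partition of $\{1,\dots,p\}$. The directed multigraph $G_P$ has the blocks as vertices. Its edge $j$ runs from the block of $j$ to the block of $j+1$, cyclically. A *flow* assigns values to the edges so that inflow equals outflow at every vertex.

Given a spanning tree, a flow is freely determined by its values on the $z(P)=p-|P|+1$ other edges. We integrate over $\mathbb R^d$-valued flows using Lebesgue measure in these coordinates. Since $G_P$ is a closed walk, every cut has equally many edges in each direction. A flow has the same sum over the two directions.

Expand the trace and group the indices by their pattern of equalities, as in [6, 18]. For finitely supported $a$,
$$\mathbb E\,\frac1n\operatorname{tr}H(a)^p=\sum_P\frac{n(n-1)\cdots(n-|P|+1)}{n^{p+1}}\sum_{k}\prod_{j=1}^pa_{k_j},\tag{2.5}$$
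where $k$ ranges over the $\mathbb Z^d$-valued flows on $G_P$. The prefactor is $(1+o(1))n^{-z(P)}$.

Two edges are *in series* if every real flow takes the same value on them. This equivalence relation divides the edges into *series classes*. We write $k_C$ for the common value of a flow on a class $C$.

**Lemma 5.** For each series class $C$ there are flows $x,y$ with values in $\{0,\pm1\}$ such that $x=y=1$ on $C$ and $x_jy_j=0$ for $j\notin C$.

*Proof.* Choose $j\in C$, running from $u$ to $v$. If $j$ is a loop, its indicator is a flow. Then $C=\{j\}$ and we take $x=y=1_{\{j\}}$.

Otherwise delete $j$, forget the orientations, and double the remaining edges of $C$. A cut of $G_P$ separating $u$ from $v$ contains an odd number of edges other than $j$. If it contains exactly one, that edge is in series with $j$ and has been doubled. So in the new graph every such cut has at least two edges.

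By Menger's theorem there are two paths from $v$ to $u$ in $G_P-j$ that share only edges of $C$. Close each with $j$, and let $x,y$ be the signed indicators of the two cycles. They are flows equal to $1$ on $j$, hence on $C$. ∎

## 3. Oscillating symbols

In Sections 3 and 4, $R,L\to\infty$ with $R=O(L)$.

A *wave* is a pair of real functions $\psi\in C^2(U)$ and $g\in C_c(U)$, where $U\subset\mathbb R^d$ is open and $\partial_1^2\psi>0$ on $U$. Its symbol is
$$b_k=g(k/L)\sin\Big(2\pi R\psi(k/L)-\frac{\pi(d-1)}4\Big),$$
taken to be $0$ when $k/L\notin U$. Let $s_q=\frac1{2\pi}\int_0^{2\pi}\sin^q\theta\,d\theta$.

**Lemma 6.** For every integer $q\ge1$,
$$\sup_{x\in\mathbb T^d}\Big|\sum_k\big(b_k^q-s_q\,g(k/L)^q\big)e(k\cdot x)\Big|=o(L^d).$$

*Proof.* Expand $\sin^q-s_q$ in exponentials. Approximate $g^q$ uniformly by step functions built from boxes with closure in $U$, all inside a fixed bounded set. It then suffices to bound $\sum_{k/L\in Q}e(jR\psi(k/L)+k\cdot x)$ for one such box $Q$ and a fixed integer $j\ne0$.

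Van der Corput's test [10, Theorem 2.2] says that if $|h''|\asymp\delta$ on an interval of length $O(L)$, then the sum of $e(h(k))$ over that interval is $O(L\delta^{1/2}+\delta^{-1/2})$. Apply it in $k_1$ with $\delta=R/L^2$. The result is $O(R^{1/2}+LR^{-1/2})=o(L)$, uniformly in $x$ and $k_2,\dots,k_d$. ∎

For real $g\in C_c(\mathbb R^d)$ define
$$m_p(g)=\sum_P\int\prod_{C}s_{|C|}\,g(\xi_C)^{|C|}\,d\xi .\tag{3.1}$$
Here $P$ ranges over partitions of $\{1,\dots,p\}$, $\xi$ over $\mathbb R^d$-valued flows on $G_P$, and $C$ over series classes. Crossing partitions do contribute. An example is $p=8$ with non-singleton blocks $\{1,5\}$ and $\{3,7\}$.

**Proposition 7.** There is a unique law $\rho[g]$ with moments $m_p(g)$. It is symmetric and equals $\rho[|g|]$. If $L^d=n$, then for every wave, $\mathbb E\mu_{M(b)}\to\rho[g]$ in $W_1$.

*Proof.* The summand in (2.5) for $a=b$ is $\prod_Cb_{k_C}^{|C|}$. We replace its factors by $s_{|C|}g(k_C/L)^{|C|}$, one class at a time. Each replacement produces an error
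$$\sum_{\text{flows }k}\Delta(k_C)\prod_{C'\ne C}h_{C'}(k_{C'}),\qquad\Delta=b^{|C|}-s_{|C|}g(\cdot/L)^{|C|}.$$
All these functions are uniformly bounded and supported in a box of side $O(L)$.

Take $x,y$ from Lemma 5, and let $Q=\{1,\dots,\lceil L\rceil\}^d$. For $s,t\in Q$, the map $(k_j)\mapsto(k_j+x_js+y_jt)$ is a bijection of the set of flows. Substitute it in the sum and average over $s,t$. Only $O(n^{z(P)})$ flows $k$ contribute.

For fixed $k$, no factor with $C'\ne C$ depends on both $s$ and $t$. Their product is thus $h_1(s)h_2(t)$ with $h_1,h_2$ bounded. By Plancherel, Cauchy–Schwarz and Lemma 6,
$$\Big|\sum_{s,t\in Q}h_1(s)h_2(t)\Delta(k_C+s+t)\Big|\le\|h_1\|_{\ell^2(Q)}\|h_2\|_{\ell^2(Q)}\sup_{\theta\in\mathbb T^d}\Big|\sum_l\Delta(l)e(l\cdot\theta)\Big|=o(n^2),$$
uniformly in $k$. (This is the usual Fourier-uniformity estimate of additive combinatorics.) As $|Q|^2\ge n^2$, the error is $o(n^{z(P)})$.

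After all replacements, (2.5) is a Riemann sum for (3.1). So the moments of $\mathbb E\mu_{H(b)}$ tend to $m_p(g)$. There are at most $p^p$ partitions, so $|m_p(g)|\le(C_gp)^p$ and Carleman's condition holds. This gives weak convergence to a unique law, and bounded second moments upgrade it to $W_1$. The shift in (2.2) tends to $0$ by Lemma 6 with $q=1$.

Every $g\in C_c(\mathbb R^d)$ belongs to a wave, with $\psi=\xi_1^2$. The symmetry statements hold because $s_q=0$ for odd $q$. ∎

For $h\in C_c(\mathbb R^d)$ we have $\limsup\|h(\cdot/L)\|_{*,L}\le\|h\|_*$. Indeed, averaging over cells of side $1/L$ contracts both $L^1$ and $L^2$, and the cell averages of $h$ are uniformly close to its samples. Apply (2.4) to two waves with $\psi=\xi_1^2$ and $R=L$. This gives
$$W_1(\rho[g],\rho[g'])\le2\|g-g'\|_* .\tag{3.2}$$
Since $C_c$ is dense in $L^1+L^2$ and $W_1$ is complete, $\rho[\cdot]$ extends uniquely to all real $g\in L^1+L^2$, preserving (3.2) and symmetry.

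## 4. The Fourier transform of an arbitrary convex body

Define
$$\sigma(\xi)=\frac{|w(x)|}{\pi\,\kappa(x)^{1/2}\,|\xi|^{(d+1)/2}}\tag{4.1}$$
if $\xi\neq0$ is an outer normal to $K$ at a point $x$ with $\kappa(x)>0$, and $\sigma(\xi)=0$ otherwise. We will prove that $\rho_f=\rho[\sigma]$.

For smooth, positively curved $K$, this is the amplitude in the classical asymptotic formula for $\hat f$ [12]. For general $K$ we prove an averaged substitute. Put
$$L=R/r,\qquad a^R_k=R^{(d+1)/2}\hat f(rk).$$
Here $r$ may vary with $R$, subject to $rK\subset(-\frac12,\frac12)^d$.

**Proposition 8.** We have $\sigma\in L^1+L^2$. For every $\varepsilon>0$ there is a wave $(\psi,g)$, with symbol $b$, such that
$$\big\||g|-\sigma\big\|_*<\varepsilon,\qquad\limsup_{R\to\infty}\|a^R-b\|_{*,L}<\varepsilon .$$

### 4.1 Facts about convex functions

Let $m=d-1$ and write $\xi=(\xi',\xi_d)$. By symmetry,
$$K=\{(y,z):y\in D,\ \varphi(y)\le z\le-\varphi(-y)\},$$
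where $D=-D\subset\mathbb R^m$ and $\varphi$ is convex. We use two standard facts.

**(C1)** By Alexandrov's theorem, $\varphi$ is twice differentiable almost everywhere, and there $\kappa=\det\varphi''/(1+|\nabla\varphi|^2)^{(d+1)/2}$. Let $\Gamma$ be the set where $\varphi''$ exists and is positive definite. Convexity makes $\nabla\varphi$ injective on $\Gamma$, and the area formula holds there with Jacobian $\det\varphi''$. Equivalently, the Gauss map is injective on $\{\kappa>0\}$ with Jacobian $\kappa$. See [9] for Alexandrov's theorem and the area formula.

**(C2)** The function $\varphi$ agrees with a function $\Phi\in C^2(\mathbb R^m)$ outside a subset of $D$ of arbitrarily small measure [2, 4]. Their first and second derivatives then agree almost everywhere on $\{\varphi=\Phi\}$, as one sees at density points.

By (C1), for $q>0$,
$$\int_{S^{d-1}}\sigma^q=\pi^{-q}\int_{\{\kappa>0\}}|w|^q\kappa^{1-q/2}\,d\mathcal H^{d-1}.\tag{4.2}$$
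This is finite for $q=2$ and equals $\pi^{-\alpha}\Omega(f)$ for $q=\alpha$. By homogeneity, $\sigma$ is integrable on the unit ball and square integrable outside it. Thus $\sigma\in L^1+L^2$.

Suppose a function $\Phi$ has injective gradient and positive definite Hessian on a set $V$. For a function $v$, define
$$v^\sharp(\nabla\Phi(y))=v(y)\det\Phi''(y)^{-1/2}\quad(y\in V),$$
with $v^\sharp=0$ off $\nabla\Phi(V)$. We use this for $C^2$ functions and for $(\varphi,\Gamma)$. In both cases $\|v^\sharp\|_2=\|v1_V\|_2$ by the area formula.

Put $v_*(y)=w(y,\varphi(y))1_D(y)$. Forming $v_*^\sharp$ with $(\varphi,\Gamma)$, the formula for $\kappa$ gives
$$\sigma(\xi)=\pi^{-1}|\xi_d|^{-(d+1)/2}\,|v_*^\sharp(-\xi'/\xi_d)|\quad\text{a.e.}\tag{4.3}$$

### 4.2 Stationary phase for a $C^2$ phase

Define
$$J_\lambda[\Phi,v](\eta)=\lambda^{m/2}\int v(y)\,e\big(\lambda(\eta\cdot y-\Phi(y))\big)\,dy .$$

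**Lemma 9.** Let $\Phi\in C^2(\mathbb R^m)$. There are smooth real functions $\Phi_\lambda$ with $\lambda(\Phi_\lambda-\Phi)\to0$ locally uniformly as $\lambda\to\infty$, such that the following hold for $v\in C_c^\infty(\mathbb R^m)$.

(i) $J_\lambda[\Phi_\lambda,v]\to0$ uniformly on compact sets disjoint from $\nabla\Phi(\operatorname{supp}v)$.

(ii) Suppose $\nabla\Phi$ is injective and $\Phi''>0$ on an open set $V\supset\operatorname{supp}v$. Put $\Phi^*(\nabla\Phi(y))=y\cdot\nabla\Phi(y)-\Phi(y)$ for $y\in V$. Then, locally uniformly on $\mathbb R^m$,
$$J_\lambda[\Phi_\lambda,v]-e^{-i\pi m/4}\,v^\sharp\,e(\lambda\Phi^*)\to0 .$$

*Proof.* Let $h=\lambda^{-1/2}$. Choose a real $\omega\in C_c^\infty$ with integral $1$ and vanishing moments of orders $1$ and $2$. Set $\Phi_\lambda=\Phi*h^{-m}\omega(\cdot/h)$. This convolution fixes quadratic polynomials. Subtracting the second-order Taylor polynomial of $\Phi$ at each point shows that, locally uniformly,
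$$\partial^\nu(\Phi_\lambda-\Phi)=o(h^{2-|\nu|})\quad(|\nu|\le2),\qquad\partial^\nu\Phi_\lambda=o(h^{2-|\nu|})\quad(|\nu|\ge3).$$
For a base point $y_0$, substitute $y=y_0+hx$:
$$J_\lambda[\Phi_\lambda,v](\eta)=e\big(\lambda(\eta\cdot y_0-\Phi(y_0))\big)\int v(y_0+hx)\,e(-\Psi(x))\,dx,$$
where $\Psi(x)=\lambda\big(\Phi_\lambda(y_0+hx)-\Phi(y_0)-h\eta\cdot x\big)$.

On the support of the amplitude, its derivatives of each order are uniformly bounded, as are the derivatives of $\Psi$ of each order at least $2$. Hence a smoothly cut-off part of the integral on which $|\nabla\Psi|\ge1$ is at most $C\int|\nabla\Psi|^{-m-1}$ over that part, by $m+1$ integrations by parts.

In (i), $|\nabla\Psi|\ge c/h$ on a support of volume $O(h^{-m})$, so the integral is $O(h)$.

For (ii), let $V'\subset V$ be a compact neighbourhood of $\operatorname{supp}v$. By (i) it suffices to treat $\eta=\nabla\Phi(y_0)$ with $y_0\in V'$. On $V'$ we have $|\nabla\Phi(y)-\nabla\Phi(y_0)|\ge c|y-y_0|$, so $|\nabla\Psi(x)|\ge c|x|-o(1)$.

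Cut off smoothly at $|x|\asymp T$, with $T$ large. The outer part is $O(1/T)$. On the inner part, $\Psi(x)\to\frac12x\cdot\Phi''(y_0)x$ and $v(y_0+hx)\to v(y_0)$, uniformly in $x$ and $y_0$. Letting $T\to\infty$ gives the Fresnel integral $v(y_0)e^{-i\pi m/4}\det\Phi''(y_0)^{-1/2}$, again uniformly. ∎

### 4.3 Proof of Proposition 8

**Step 1: localization.** Since $f$ is bounded and of bounded variation, $\|F(\cdot+h)-F\|_{L^2(\mathbb T^d)}^2\le Cr^{d-1}|h|$. Apply Parseval and average over $h\in[-1/N,1/N]^d$. The average of $|e(k\cdot h)-1|^2$ is at least $1$ when $|k|_\infty>N$. Hence $\sum_{|k|_\infty>N}\hat F(k)^2\le Cr^{d-1}/N$, that is,
$$L^{-d}\sum_{|k|_\infty>TL}(a_k^R)^2\le C/T\qquad(T>0).\tag{4.4}$$
There are $O((TL)^d)$ nonzero lattice points with $|k|_\infty\le TL$. Also $L^{-d}a_0^R=O(R^{-(d-1)/2})$. Cauchy–Schwarz on dyadic shells therefore gives
$$L^{-d}\sum_{|k|_\infty\le TL}|a_k^R|\le CT^{(d-1)/2}+o(1).\tag{4.5}$$
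Likewise, the restriction of $a^R$ to $\{L/T<|k|_\infty\le TL,\ |k_d|\le\tau L\}$ has $\|\cdot\|_{1,L}$-norm at most $C_T\sqrt\tau+o(1)$.

Choose $T$ large and then $\tau$ small. Let $\chi$ be a continuous even function with $0\le\chi\le1$, compactly supported in $\{\xi_d\ne0\}$, and equal to $1$ on $\{|\xi|_\infty\le T,\ |\xi_d|\ge\tau\}$. By these bounds and dominated convergence, we can arrange that
$$\limsup\|(1-\chi(\cdot/L))a^R\|_{*,L}<\varepsilon/2,\qquad\|(1-\chi)\sigma\|_*<\varepsilon/2.\tag{4.6}$$
Constants in the rest of the proof may depend on $\chi$.

**Step 2: reduction to the boundary.** Integrate by parts in the last variable. By symmetry, the upper and lower boundary integrals are complex conjugates. With $f_1=(\partial_dw)1_K$, for $\zeta_d\neq0$,
$$\hat f(\zeta)=\frac1{\pi\zeta_d}\operatorname{Im}\int_Dv_*(y)\,e(-\zeta'\cdot y-\zeta_d\varphi(y))\,dy+\frac{\hat f_1(\zeta)}{2\pi i\zeta_d}.$$
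Parseval gives $\sum_k|\hat f_1(rk)|^2=r^{-d}\|f_1\|_2^2$. So the last term contributes $O(R^{-1/2})$ to $\chi(\cdot/L)a^R$ in the norm $\|\cdot\|_{2,L}$.

For $k_d>0$ write $\xi=k/L$, $\lambda=rk_d=R\xi_d$ and $\eta=-k'/k_d$. For a real phase $\Phi$ and $v\in L^2(D)$, define an even symbol, vanishing on $k_d=0$, by
$$\mathcal S[\Phi,v]_k=\pi^{-1}\chi(\xi)\,\xi_d^{-(d+1)/2}\operatorname{Im}J_\lambda[\Phi,v](\eta)\qquad(k_d>0).$$
We have shown that $\|\chi(\cdot/L)a^R-\mathcal S[\varphi,v_*]\|_{2,L}\to0$.

Since $rD\subset(-\frac12,\frac12)^m$, Parseval gives $\sum_{k'}|J_\lambda[\Phi,v](-k'/k_d)|^2=k_d^m\|v\|_2^2$. On the support of $\chi$ we have $k_d\asymp L$, so
$$\|\mathcal S[\Phi,v]\|_{2,L}\le C\|v\|_2 .\tag{4.7}$$
The constant does not depend on $\Phi$. The bound also holds when $v$ depends on $k_d$, with a supremum on the right.

**Step 3: the curved and flat parts.** Fix $0<\delta<1$. By (C2), choose $\Phi\in C^2$ and compact sets $E_+,E_0\subset\operatorname{int}D$ such that:

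- $\Phi$ and $\varphi$ agree to second order on $E_+\cup E_0$;
- $E_+\subset\Gamma$, and $\det\Phi''=0$ on $E_0$;
- $\|v_*1_{D\setminus(E_+\cup E_0)}\|_2<\delta$.

The map $\nabla\Phi$ is injective on the compact set $E_+$ and is a local diffeomorphism at each of its points. So it is injective, with $\Phi''>0$, on an open set $V$ with $E_+\subset V\subset D$. Choose a real $v_+\in C_c^\infty(V)$ within $\delta$ of $v_*1_{E_+}$ in $L^2$.

By Sard's theorem, the compact set $\nabla\Phi(E_0)$ is null. Cover it by a finite union $O$ of open boxes of total volume less than $\delta^2$. Choose $v_0\in C_c^\infty(\operatorname{int}D)$ within $\delta$ of $v_*1_{E_0}$ in $L^2$, with $\nabla\Phi(\operatorname{supp}v_0)\subset O$.

On the support of $\chi$, $\lambda\asymp R$ and $\eta$ is bounded. Replacing $\Phi$ by $\Phi_\lambda$ multiplies the amplitude by $1+o(1)$ uniformly. Hence (4.7) gives
$$\big\|\mathcal S[\varphi,v_*]-\mathcal S[\Phi_\lambda,v_+]-\mathcal S[\Phi_\lambda,v_0]\big\|_{2,L}\le C\delta+o(1).$$

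By Lemma 9(i), $\mathcal S[\Phi_\lambda,v_0]$ tends to zero uniformly where $\eta\notin O$. At most $(C\delta^2+o(1))L^d$ relevant lattice points have $\eta\in O$. Cauchy–Schwarz and (4.7) give $\|\mathcal S[\Phi_\lambda,v_0]\|_{1,L}\le C\delta+o(1)$.

By Lemma 9(ii), $\mathcal S[\Phi_\lambda,v_+]$ is uniformly within $o(1)$ of the symbol $b$ defined by
$$g(\xi)=\pi^{-1}\chi(\xi)|\xi_d|^{-(d+1)/2}v_+^\sharp(-\xi'/\xi_d),\qquad\psi(\xi)=|\xi_d|\,\Phi^*(-\xi'/\xi_d),$$
on $U=\{\xi_d\ne0,\ -\xi'/\xi_d\in\nabla\Phi(V)\}$. This is a wave: $\nabla\Phi^*=(\nabla\Phi)^{-1}$, so $\Phi^*$ is $C^2$ with positive definite Hessian.

Finally, $v_+^\sharp$ and $v_*^\sharp$ are both within $\delta$ in $L^2$ of $(v_*1_{E_+})^\sharp$, which is the same for $\Phi$ and $\varphi$. By (4.3), $\||g|-\chi\sigma\|_2\le C\delta$. Take $\delta$ small and use (4.6). ∎

## 5. Proofs of Theorems 1 and 2

### Convergence in Theorem 1

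Take $R=\gamma^{1/d}$. Then $L^d=n$ and $A/\gamma^\beta=M(a^R)$. Propositions 7 and 8, with (2.4) and (3.2), give
$$\limsup W_1(\mathbb E\mu_{A/\gamma^\beta},\rho[\sigma])\le4\varepsilon$$
for every $\varepsilon>0$. So the mean distribution tends to $\rho_f:=\rho[\sigma]$ in $W_1$. Almost sure weak convergence follows from Section 2.

Now write $W_1(\mu_{A/\gamma^\beta},\rho_f)$ as the $L^1$ distance between distribution functions. The part over $[-T,T]$ has expectation tending to zero, by dominated convergence. The remainder has expectation at most
$$\int(|x|-T)_+\,d(\mathbb E\mu_{A/\gamma^\beta}+\rho_f)\to2\int(|x|-T)_+\,d\rho_f .$$
Letting $T\to\infty$ gives $\mathbb EW_1\to0$.

### The Fourier count

Let $\Theta$ be uniform on $[0,2\pi]$. For $s>0$, put $\Lambda_g(s)=\int\mathbb P(g(\xi)\sin\Theta>s)\,d\xi$, which depends only on $|g|$. Polar coordinates and (4.2) give $\Lambda_\sigma(s)=c_d\Omega(f)s^{-\alpha}$.

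For a wave, the measures $L^{-d}\sum_kb_k^2\delta_{b_k}$ have uniformly bounded support. By Lemma 6, their moments tend to those of $x^2$ times the image of $d\xi\otimes\mathbb P$ under $g(\xi)\sin\Theta$. This limit has no atoms in $(0,\infty)$. Hence $L^{-d}\#\{b_k>s\}\to\Lambda_g(s)$.

A function of $*$-norm less than $\varepsilon$ exceeds $\sqrt\varepsilon$ in modulus on a set of measure at most $2\sqrt\varepsilon+4\varepsilon$. By Proposition 8, the limit points of $L^{-d}\#\{a_k^R>s\}$ therefore lie between $\Lambda_\sigma(s+2\sqrt\varepsilon)-O(\sqrt\varepsilon)$ and $\Lambda_\sigma(s-2\sqrt\varepsilon)+O(\sqrt\varepsilon)$. Thus
$$L^{-d}\#\{k:a^R_k>s\}\to c_d\Omega(f)s^{-\alpha}.\tag{5.1}$$

Given $t$, take $R=(\gamma/t)^{2/(d+1)}$. Then
$$a^R=n\hat F/t,\qquad L^d=n(\gamma^\beta/t)^\alpha.\tag{5.2}$$
This proves the first assertion of Theorem 2. The minus sign, here and below, follows on replacing $w$ by $-w$.

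### The eigenvalue count

The following comparison holds for every square-integrable Hermitian kernel. It uses the finite-rank truncation of [15, 7].

**Lemma 10.** Let $a\in\ell^2(\mathbb Z^d)$ be real, $S\subset\mathbb Z^d$ finite, and $0<\delta<\frac14$. Suppose $|\sum_{k\in S}a_k|\le\delta n$. Put $N^S(s)=\#\{k\in S:a_k>s\}$. There is a random variable $Z\ge0$ such that
$$N^S\Big(\frac{1+2\delta}{1-\delta}\Big)-Z\le N_{M(a)}(1)\le N^S\Big(\frac{1-2\delta}{1+\delta}\Big)+Z,$$
$$\mathbb EZ\le\delta^{-2}\Big(\frac{|S|^2}n+\sum_{k\notin S}a_k^2\Big).$$

*Proof.* Let $H=H(a1_S)$ and $Z_1=\delta^{-2}\|M(a1_{S^c})\|_{\rm HS}^2$. By (2.1) and (2.2),
$$N_H(1+2\delta)-Z_1\le N_{M(a)}(1)\le N_H(1-2\delta)+Z_1.$$
Write $H=U\operatorname{diag}(a)U^*$, where $U$ has columns $u_k$, $k\in S$. The matrix $U^*U$ has unit diagonal, and its other entries have mean square $1/n$. At most $Z_2=\delta^{-2}\|U^*U-I\|_{\rm HS}^2$ of its eigenvalues lie outside $[1-\delta,1+\delta]$.

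Let $s>0$. On a subspace of codimension at most $Z_2$, we have $|U^*x|^2\le(1+\delta)|x|^2$. There, $x^*Hx>s|x|^2$ implies $y^*\operatorname{diag}(a)y>s|y|^2/(1+\delta)$ for $y=U^*x$. By the min–max principle, $N_H(s)\le N^S(s/(1+\delta))+Z_2$.

Conversely, let $y$ lie in the spectral subspace where $U^*U\ge1-\delta$. Inverting on that subspace, $x=U(U^*U)^{-1}y$ satisfies $U^*x=y$ and $|x|^2\le|y|^2/(1-\delta)$. Hence $N_H(s)\ge N^S(s/(1-\delta))-Z_2$.

Take $Z=Z_1+Z_2$ and use (2.3). ∎

Now suppose $\gamma^\beta\ll t\ll\gamma$, so that $L^d=o(n)$ in (5.2). Apply Lemma 10 with $a=a^R$ and $S=\{|k|_\infty\le TL\}$. By (4.5), $\sum_S|a_k|=O_T(L^d)=o(n)$, so its hypothesis eventually holds. By (4.4),
$$L^{-d}\,\mathbb EZ\le\delta^{-2}(C/T+o(1)).$$
Also by (4.4), dropping the restriction $k\in S$ changes either count by $O(L^d/T)$. Use (5.1), and let $n\to\infty$, then $T\to\infty$, then $\delta\to0$. This proves Theorem 2. ∎

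### The tail in Theorem 1

Fix $r$, and let $t_j\to\infty$ be continuity points of $\rho_f$. Choose $n_j$ increasing so fast that $t_j\gamma^\beta/\gamma\to0$ and
$$t_j^\alpha\,\big|\mathbb E\mu_{A/\gamma^\beta}((t_j,\infty))-\rho_f((t_j,\infty))\big|\to0 .$$
Theorem 2 with $t=t_j\gamma^\beta$ gives $t_j^\alpha\rho_f((t_j,\infty))\to c_d\Omega(f)$. Monotonicity extends this to all $t\to\infty$.

If $\Omega(f)>0$, it follows that $\rho_f\ne\delta_0$. If $\Omega(f)=0$, then $\sigma=0$ almost everywhere by (4.2), so $\rho_f=\delta_0$. ∎

## 6. Proof of Theorem 3

Put $\ell=(\log\gamma)^{d-1}$. Then $A/\ell=M(a)$, where
$$a_k=\frac n\ell\prod_{i=1}^d\phi(k_i),\qquad\phi(k)=\frac{\sin2\pi rk}{\pi k},\quad\phi(0)=2r .$$
Let $Y=\sin2\pi\Theta$, where $\Theta$ is uniform on $\mathbb R/\mathbb Z$ if $r\to0$, and uniform on the closed subgroup generated by $r$ if $r$ is fixed. Then $Y$ is symmetric and $\mathbb E|Y|=\bar s$. When $r$ is fixed, constants may depend on it.

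**Step 1: dyadic boxes.** Let $B_0=\{k\in\mathbb Z:r|k|\le1\}$ and $B_j=\{k\in\mathbb Z:2^{j-1}<r|k|\le2^j\}$ for $j\ge1$. Then $|B_j|\le C2^j/r$, and $|\phi|\le Cr2^{-j}$ on $B_j$.

Expanding in exponentials shows that the partial sums of $\sin^q(2\pi rk)-\mathbb EY^q$ are $O_q(1/r)$ for large $n$. Summation by parts gives, for $j,q\ge1$,
$$\sum_{k\in B_j}\phi(k)^q=2r^{q-1}\Big(\mathbb EY^q\int_{2^{j-1}}^{2^j}(\pi z)^{-q}dz+O_q(2^{-jq})\Big).\tag{6.1}$$
In particular $\sum_{B_j}\phi=O(2^{-j})$, which also holds for $j=0$. For $\mathbf j\in\mathbb Z_{\ge0}^d$, let $B_{\mathbf j}=\prod_iB_{j_i}$. It follows that
$$\sum_{\mathbf j}\Big|\frac1n\sum_{k\in B_{\mathbf j}}a_k\Big|=O(1/\ell).\tag{6.2}$$

Let $N=\lfloor\log_2(\gamma/\ell)\rfloor$. Passing to a subsequence, assume $2^N\ell/\gamma\to\theta\in[\frac12,1]$. The final limit of the mean distribution will not depend on $\theta$.

The *level* of $B_{\mathbf j}$ is $h=\sum_ij_i-N$. There are at most $C\ell(1+h_+)^{d-1}$ boxes of level $h$. Each has at most $C2^hn/\ell$ points, and $|a_k|\le C2^{-h}$ on it.

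For a positive integer $T$, let $S$ be the union of the boxes with $|h|\le T$. The boxes with $h<-T$ contain at most $C2^{-T}n$ points in total, which bounds the rank of their contribution to $H$. The boxes with $h>T$ contribute at most $C\sum_{h>T}(1+h)^{d-1}2^{-h}$ to $n^{-1}\sum a_k^2$. The shifts in (2.2) vanish by (6.2). By (2.1)–(2.4), the Lévy distance between $\mathbb E\mu_{A/\ell}$ and $\mathbb E\mu_{H(a1_S)}$ therefore tends to zero when first $n\to\infty$ and then $T\to\infty$.

In Steps 2–4, $T$ is fixed. So $|S|=O(n)$ and $a$ is bounded on $S$.

**Step 2: $S$ has few additive quadruples.** Let $\mathcal E$ count the solutions of $k^1+k^2=k^3+k^4$ in $S$. Fix boxes with indices $\mathbf j^1,\dots,\mathbf j^4$, and put $\Delta_i=\max_qj_i^q-\min_qj_i^q$. In coordinate $i$, solve for the variable with the largest index. The number of solutions in that coordinate is at most
$$Cr^{-3}\,2^{\sum_qj_i^q-\max_qj_i^q}\le Cr^{-3}\,2^{\frac34\sum_qj_i^q-\Delta_i/4}.$$
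The product over $i$ is at most $C_T(n/\ell)^32^{-\sum_i\Delta_i/4}$. For fixed $\mathbf j^1$, the last factor has bounded sum over $\mathbf j^2,\mathbf j^3,\mathbf j^4$. There are $O(\ell)$ choices of $\mathbf j^1$. Hence $\mathcal E=O(n^3/\ell^2)=o(n^3)$.

**Step 3: crossing partitions vanish.** Apply (2.5) to $a1_S$. Suppose two blocks of $P$ cross. The closed walk then crosses every cut separating them at least four times.

Choose a spanning tree and an edge on the tree path between the two blocks. Removing this edge from the tree defines a cut with $2q\ge4$ edges, of which $2q-1$ are outside the tree. On this cut a flow satisfies $k^1+\dots+k^q=k^{q+1}+\dots+k^{2q}$. The number of solutions in $S$ is
$$\int_{\mathbb T^d}\Big|\sum_{k\in S}e(k\cdot x)\Big|^{2q}dx\le|S|^{2q-4}\mathcal E=o(n^{2q-1}).$$
Each remaining edge outside the tree has $O(n)$ possible values. So there are $o(n^{z(P)})$ flows with values in $S$, and $P$ contributes $o(1)$.

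If $P$ is noncrossing, then $G_P$ is a cactus of directed cycles, indexed by the blocks of the Kreweras complement of $P$ (see [17] for this bijection of noncrossing partitions). Its flows are exactly the assignments that are constant on each cycle. Put
$$\tau_q=\lim\frac1n\sum_{k\in S}a_k^q ;$$
Step 4 shows that these limits exist. The limiting $p$-th moment is then $\sum_{P}\prod_{B\in P}\tau_{|B|}$, summed over noncrossing $P$. In other words, the $\tau_q$ are the limiting free cumulants.

**Step 4: the cumulants.** Each level $|h|\le T$ has $(1+o(1))\,\ell(\log2)^{1-d}/(d-1)!$ boxes, and each box contributes $O(1/\ell)$ to $n^{-1}\sum a_k^q$. All but $o(\ell)$ of them have $\min_ij_i\ge\sqrt N$.

Let $V=\pi^{-d}Y_1\cdots Y_d$, with $Y_i$ independent copies of $Y$. Use (6.1) and substitute $z_i=2^{j_i-v_i}$. Each box with $\min_ij_i\ge\sqrt N$ contributes
$$\frac{(2\log2)^d}{\ell}\,\mathbb EV^q\int_{[0,1]^d}\big(\theta\,2^{h-\sum_iv_i}\big)^{1-q}dv+o(1/\ell).$$
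Let $\omega_T$ be the sum over $|h|\le T$ of the densities of $h-\sum_iv_i$, with $v$ uniform on $[0,1]^d$. It has compact support. Since $\sum_iv_i$ is uniform modulo $1$, $\omega_T\uparrow1$ almost everywhere as $T\to\infty$. Summing over boxes gives $\tau_q=\int x^q\,d\Pi_T$, where
$$\int G\,d\Pi_T=\frac{2^d}{(d-1)!}\int_0^\infty\mathbb E\,G(V/u)\;\omega_T\big(\log_2(u/\theta)\big)\,du .$$
The measure $\Pi_T$ is finite, symmetric and compactly supported. Thus $\mathbb E\mu_{H(a1_S)}$ tends to the compactly supported free compound Poisson law $\varpi_T$ with free cumulants $\tau_q$.

**Step 5: removing the truncation.** On $\mathbb R\setminus\{0\}$, $\Pi_T$ increases to a symmetric measure $\Pi$ with
$$\Pi(|x|>t)=\frac{2^d\,\mathbb E|V|}{(d-1)!\,t}=\frac{2\varsigma}{\pi t}.$$
That is, $d\Pi=\varsigma\,dx/(\pi x^2)$. The Voiculescu transform of $\varpi_T$ is
$$\int\frac{zx}{z-x}\,d\Pi_T(x)=\int\frac{zx^2}{z^2-x^2}\,d\Pi_T(x).$$
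On the cone $|\operatorname{Re}z|<\operatorname{Im}z$, we have $|z^2-x^2|\ge(|z|^2+x^2)/\sqrt2$. So these transforms are bounded there by $\sqrt2\,\varsigma$, and they converge locally uniformly to
$$\frac\varsigma\pi\int\frac{z\,dx}{z^2-x^2}=-i\varsigma .$$
This is the Voiculescu transform of the Cauchy law of scale $\varsigma$.

Locally uniform convergence of Voiculescu transforms on a truncated cone, together with a uniform $o(|z|)$ bound, implies weak convergence [5, Proposition 5.7]. Hence $\varpi_T$ tends to this Cauchy law. Step 1 and the concentration bound of Section 2 finish the proof. ∎

## 7. Proof of Corollary 4

When $r\to0$, the periodic and non-periodic matrices on a cube differ only in rows and columns indexed by points within $O(r)$ of its boundary. The expected rank of the difference is $o(n)$, so by (2.1) they have the same weak limits.

(a) Given $\gamma_j\to\infty$, choose $n_j$ large and $r_j=(\gamma_j/n_j)^{1/d}$ so that $\mathbb E\mu_A$ is within $1/j$ of $\nu_{\gamma_j}$ in Lévy distance. Apply Theorem 1 along this sequence.

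(b) First let $\mathsf p$ equal a positive constant $\mathsf p_Q$ on each of finitely many non-overlapping cubes $Q$ of side $s$, and vanish elsewhere. Up to expected rank $o(n)$, $A$ is the direct sum of the periodic models on these cubes. The model on $Q$ has $n_Q=(\mathsf p_Qs^d+o(1))n$ points and radius $r/s$, so its density parameter is $(\mathsf p_Q+o(1))\gamma$. Condition on the $n_Q$ and apply Theorem 1. The mean distribution tends to the stated mixture.

A general density is within $\varepsilon$ in $L^1$ of such a step density. Couple the two samples so that on average at most $\varepsilon n$ points differ. By the rank inequality, the mean distribution functions differ by at most $2\varepsilon$. The stated mixture is weakly continuous in $\mathsf p\in L^1$, so we may let $\varepsilon\to0$. Almost sure convergence follows from Section 2.

(c) Repeat both arguments with Theorem 3, noting that $\log(\mathsf p_Q\gamma)\sim\log\gamma$. ∎
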